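\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ex}{\operatorname{ex}}

\title{A polynomial Erd\H{o}s-P\'osa gap for graphs of bounded distance VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph and $\ell$ be an integer. Write $\nu$ for the largest number of disjoint balls of radius $\ell$ in $G$, and $\tau$ for the least number of vertices meeting all these balls. Bousquet and Thomass\'e proved that $\tau$ is bounded in terms of $\nu$ and of the distance VC-dimension $d$ of $G$, and asked for a polynomial bound. We prove that $\tau\le 2^{O(d)}\binom{\nu+d}{d}$.

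The best possible bound is $(2+\nu/d)^{\Theta(d)}$ for all $\nu\geq1$ and $d\ge5$. For fixed $d\ge 12$, we place the optimal exponent of $\nu$ between $d-2-3/d$ and $d-1/2$. When the complexity of the balls is measured by their shatter function, we obtain the exact exponent. For distance $2$VC-dimension $d$, we lower the known exponent from $2d+1$ to $2-1/d$ and show that it is at least $2-4/d$. Finally, the Erd\H{o}s-P\'osa property fails if the balls may have different radii.
\end{abstract}

\section{Introduction}

\paragraph{Packing and covering balls}
Consider the balls of radius $\ell$ of a graph $G$. Their \emph{packing number} $\nu_\ell$ is the largest number of them which are pairwise disjoint. Their \emph{transversality} $\tau_\ell$ is the least size of a set of vertices meeting all of them, that is, of a dominating set at distance $\ell$. We always have $\nu_\ell\le\tau_\ell$. An upper bound on $\tau_\ell$ in terms of $\nu_\ell$ is called a \emph{gap function}. We look for gap functions which do not depend on $\ell$.

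\paragraph{Distance VC-dimension}
A \emph{trace} on a set $Z$ of vertices is the intersection of $Z$ with a ball, of any center and radius. The set $Z$ is \emph{shattered} if all its subsets are traces, and \emph{$2$-shattered} if all its pairs are. Following Bousquet and Thomass\'e~\cite{BT}, the \emph{distance VC-dimension} (resp.\ \emph{distance $2$VC-dimension}) of $G$ is the largest size of a set which is shattered (resp.\ $2$-shattered) in some induced subgraph of $G$. We also use the \emph{distance shatter function} $\pi_G(m)$, the largest number of traces on a set of at most $m$ vertices in an induced subgraph of $G$.

\paragraph{Erd\H{o}s-P\'osa property}
Chepoi, Estellon and Vax\`es~\cite{CEV} proved that $\tau_\ell$ is bounded for planar graphs with $\nu_\ell=1$. The main theorem of~\cite{BT} states that
\[
f(\nu,d)=\sup\{\tau_\ell(G):\ \ell\geq 0,\ \nu_\ell(G)\le\nu,\ G\text{ has distance VC-dimension at most }d\}
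\]
is finite. Its proof combines Ramsey extractions with a $(p,q)$-theorem, and the existence of a polynomial gap function is left as an open problem. Under the stronger assumption that the distance $2$VC-dimension is at most $d$, the bound $O(\nu_\ell^{2d+1})$ is derived in~\cite{BT} from a theorem of Ding, Seymour and Winkler~\cite{DSW}.

Linear gap functions are known for several particular classes. Bousquet, Cames van Batenburg, Esperet, Joret, Lochet, Muller and Pirot~\cite{Minor} obtained one for $K_t$-minor-free graphs, even for balls of different radii. With a constant depending on $\ell$, one exists for classes of bounded expansion~\cite{Dvorak} and of bounded merge-width~\cite{Dumas}. To our knowledge, the problem of~\cite{BT} has remained open.

In Section~\ref{sec:upper} we solve it, by proving that every graph of distance VC-dimension at most $d$ satisfies
\[
\tau_\ell\ \le\ 2^{O(d)}\,\pi_G(\nu_\ell)\ \le\ 2^{O(d)}\binom{\nu_\ell+d}{d}.
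\]
Together with some refinements and with the constructions of Section~\ref{sec:lower}, this gives the following picture.
\begin{itemize}
\item For all $\nu\ge1$ and $d\ge5$, we have $f(\nu,d)=(2+\nu/d)^{\Theta(d)}$, with absolute implied constants. Moreover $f(1,d)=2^{d+O(\log d)}$.
\item For fixed $d\ge12$ and large $\nu$, we have $\nu^{d-2-3/d}\le f(\nu,d)\le c_d\,\nu^{d-1/2}$. We do not determine the exponent within this interval.
\item For every real $\gamma\ge2$, the assumption $\pi_G(m)=O(m^\gamma)$ implies $\tau_\ell=O(\nu_\ell^\gamma)$, and the exponent $\gamma$ is best possible.
\item Graphs of distance $2$VC-dimension at most $d$ satisfy $\tau_\ell\le c_d\,\nu_\ell^{2-1/d}$. For $d\geq5$, the exponent cannot be smaller than $2-4/d$.
\item In graphs of distance VC-dimension at most $16$, pairwise intersecting balls of different radii can have arbitrarily large transversality.
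\end{itemize}

\paragraph{Method}
As in~\cite{BT}, we shatter a set in a subgraph induced by shortest paths between centers. The main difficulty is that chords between these paths may create shortcuts. Our key lemma says that they create no harmful one, provided that the (at most three) middle vertices of each path avoid the balls around the other centers. Two further ideas come from~\cite{Minor}: sampling balls so that a median vertex lies in only two of them, which is used there to build minors, and sorting balls according to the members of a packing that they meet. Other borrowed ideas are credited where they appear.

\section{Preliminaries}

Graphs are finite and simple, and logarithms are natural. We write $\dist$ for the distance in $G$, and $B(v,r)$ for the set of vertices at distance at most $r$ from $v$. The independence number of a graph $D$ is $\alpha(D)$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges of an $n$-vertex graph with no subgraph isomorphic to $F$.

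Once $\ell$ is fixed, for a nonempty set $X\subseteq V(G)$ we denote by $\nu(X)$, $\tau(X)$ and $\tau^*(X)$ the packing number, the transversality and the fractional transversality of the family $\{B(x,\ell):x\in X\}$. Since $v\in B(x,\ell)$ if and only if $x\in B(v,\ell)$, linear programming duality gives:

\begin{obs}\label{obs:measure}
There is a probability measure on $X$, with rational values, in which every ball of radius $\ell$ of $G$ has measure at most $1/\tau^*(X)$.
\end{obs}

We will use two classical results on VC-dimension.

\begin{theorem}[Sauer~\cite{Sauer}]\label{thm:sauer}
A set system of VC-dimension at most $d$ on $m$ points has at most $\sum_{i\le d}\binom mi\le\binom{m+d}{d}$ members.
\end{theorem}

\begin{theorem}[$\varepsilon$-net theorem~\cite{HW,BEHW}]\label{thm:net}
There is an absolute constant $C$ such that every system of nonempty sets of VC-dimension at most $d$, where $d\geq1$, satisfies $\tau\le Cd\,\tau^*\log(2\tau^*)$.
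\end{theorem}

\section{Graphs of bounded distance VC-dimension with a large gap}\label{sec:lower}

In this section we give our lower bounds. Radius $1$ suffices for all of them, except for the last construction, where the radii vary.

\subsection{Split graphs}

For a graph $D$, let $\widehat D$ be the graph on $V(D)\cup E(D)$ in which $V(D)$ is independent, $E(D)$ is a clique, and each edge of $D$ is adjacent to its two ends. Split graphs are known to have an unbounded ratio $\tau_1/\nu_1$, see~\cite{BCGY}. Our task is to control their distance VC-dimension.

\begin{obs}\label{obs:split}
We have $\tau_1(\widehat D)\ge|V(D)|/2$ and $\nu_1(\widehat D)\le\alpha(D)$.
\end{obs}
\begin{proof}
No vertex dominates three vertices of $V(D)$. In a packing, the centers in $V(D)$ are independent in $D$. If some center is an edge of $D$, then all the other centers are isolated vertices of $D$, and we can replace this edge by one of its ends.
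\end{proof}

Consider the subgraph of $\widehat D$ induced by $X\cup K$, where $X\subseteq V(D)$ and $K\subseteq E(D)$. Each of its balls has one of the following types:
\begin{enumerate}[(a)]
\item a single vertex;
\item a \emph{star}, made of a vertex $x\in X$ and of the edges of $K$ incident with $x$;
\item $K\cup(e\cap X)$ for some $e\in K$;
\item $K\cup\{x\}\cup\{y\in X:xy\in K\}$ for some $x\in X$, its center;
\item the component containing $K$.
\end{enumerate}
Two distinct stars have at most one vertex in common.

\begin{lemma}\label{lem:split}
Let $d\ge5$ and $m_d=\binom{d+2}{3}$.
\begin{enumerate}[(1)]
\item If $\widehat D$ has distance VC-dimension more than $d$, then $|V(D)|>2^d$, and $D$ has a bipartite subgraph with parts of sizes $d+1$ and $m_d$ and with at least $(d-2)m_d+\binom{d+1}2$ edges.
\item If $\widehat D$ has distance $2$VC-dimension more than $d$, then $D$ contains a graph obtained from $K_{d+1}$ by subdividing each edge at most once.
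\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ be a set of size $d+1$ shattered in the subgraph induced by $X\cup K$. If $Z$ contained some $e\in K$, then $Z\setminus\{e\}$ and any of its pairs would be the traces of two distinct stars sharing two vertices. So $Z\subseteq X$. Balls of types (a), (b) and (c) have traces of size at most two, and the ball of type (e) contains $Z$. Hence each $S\subseteq Z$ with $3\le|S|\le d$ is the trace of a ball of type (d), with center $x_S$ say. The vertices $x_S$ are distinct, and there are $2^{d+1}-d-3-\binom{d+1}2>2^d$ of them.

Among the sets $S$ of size $d$, $d-1$ or $d-2$, discard exactly $d+1$, including all those with $x_S\in Z$. There remain $\binom{d+1}2+\binom{d+1}3=m_d$ sets, of total size at least $(d-1)\binom{d+1}2+(d-2)\binom{d+1}3$. For each of them, $x_S$ is adjacent in $D$ to all of $S$. This gives the required subgraph.

(2) Let now $Z$ be $2$-shattered, of size $d+1\geq6$. Assume that $Z$ contains some $e\in K$. Then every pair of $Z\setminus\{e\}$ is the trace of a star. So $Z\setminus\{e\}$ has at most one vertex in $X$, and thus contains four pairwise incident edges of $D$. These edges have a common end, so any star containing two of them contains all four, a contradiction. Therefore $Z\subseteq X$. A pair of $Z$ which is not an edge of $D$ must be the trace of a ball of type (d) centered outside $Z$. This center is a common neighbor of the pair in $D$, and distinct pairs have distinct centers.
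\end{proof}

\subsection{Lower bounds on the gap function}

The next lemma is the standard use of the local lemma in Ramsey theory, which goes back to Spencer~\cite{Spencer}.

\begin{lemma}\label{lem:lll}
Let $\gamma>1$ and let $\mathcal J$ be a finite family of graphs such that $|V(J)|\ge3$ and $|E(J)|-1>\gamma(|V(J)|-2)$ for all $J\in\mathcal J$. For every large $\nu$, some graph $D$ on $n=\lceil2\nu^\gamma\rceil$ vertices has $\alpha(D)\le\nu$ and contains no member of $\mathcal J$.
\end{lemma}
\begin{proof}
Choose $\gamma'>\gamma$ satisfying the same strict inequalities. Let $p=n^{-1/\gamma'}$ and $k=\nu+1$, and consider the random graph $G(n,p)$. The event that a given copy of some $J\in\mathcal J$ is present has probability $p^{|E(J)|}$, and we give it weight $2p^{|E(J)|}$. The event that a given $k$-set is independent has probability at most $\exp(-p\binom k2)$, and we give it weight $n^{-k}$.

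The events of the first kind which involve a given pair have total weight $O(\sum_J n^{|V(J)|-2}p^{|E(J)|})=o(p)$. All the events of the second kind have total weight at most $1/k!=o(1)$. So the conditions of the asymmetric Lov\'asz local lemma follow from
\[
p^{|E(J)|}\le(1-o(1))\,2p^{|E(J)|}\quad\text{and}\quad
\exp\left(-p\tbinom k2\right)\le n^{-k}\exp\left(-o(p)\tbinom k2-o(1)\right).
\]
The second inequality holds because $pk/\log n\to\infty$.
\end{proof}

The density computation for part (1) below is close to one made by Janzer and Pohoata~\cite{JP} for the Zarankiewicz problem.

\begin{theorem}\label{thm:lower}
Let $d\ge5$.
\begin{enumerate}[(1)]
\item For every large $\nu$, we have $f(\nu,d)\ge\nu^{d-2-3/d}$.
\item For every large $\nu$, some graph of distance $2$VC-dimension at most $d$ has $\nu_1\le\nu$ and $\tau_1\ge\nu^{2-4/d}$.
\item For every $\nu\geq1$, we have $f(\nu,d)\ge2^{d-1}$ and $f(\nu,d)\ge(2+\nu/d)^{d/16}$.
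\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (2), by Observation~\ref{obs:split} it suffices to check that Lemma~\ref{lem:lll} applies to the graphs $J$ of Lemma~\ref{lem:split}. In the first case, as $m_d>d^3/6$,
\[
\frac{|E(J)|-1}{|V(J)|-2}\ge d-2-\frac{(d-1)(d-6)}{2(m_d+d-1)}>d-2-\frac3d .
\]
In the second case, if $j$ of the $c=\binom{d+1}2$ edges are subdivided, this ratio is
\[
\frac{c+j-1}{d+j-1}\ge\frac{2c-1}{c+d-1}>2-\frac4d .
\]

Let us prove (3). Taking $D=K_{2^d}$ in Lemma~\ref{lem:split}(1) gives $f(\nu,d)\ge2^{d-1}$. This settles the case where $\lambda=\nu/d$ is less than $2$. Otherwise let $D=G(n,p)$, with $n=\lfloor\lambda^{d/8}\rfloor$ and $p=1/(4\sqrt\lambda)$. Since $d+1\le m_d$ and $d-2\ge(d+1)/2$, the probability that $D$ has a bipartite subgraph as in Lemma~\ref{lem:split}(1) is at most
\[
n^{2m_d}\,2^{(d+1)m_d}\,p^{(d+1)m_d/2}\le\lambda^{-m_d/4}<1/2 .
\]
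Since $\sqrt\lambda-\log\lambda>1/2$ and $\nu\geq10$, the probability that $\alpha(D)>\nu$ is at most
\[
\big(n\exp(-p\nu/2)\big)^{\nu+1}\le\exp\big(-(\sqrt\lambda-\log\lambda)\,d(\nu+1)/8\big)<1/2 .
\]
Thus $f(\nu,d)\ge n/2\ge\lambda^{d/8}/4$. Multiplying our two bounds, we get $f(\nu,d)^2\ge2^{d-3}\lambda^{d/8}\ge(8\lambda)^{d/8}\ge(2+\lambda)^{d/8}$.
\end{proof}

\begin{theorem}\label{thm:lowershatter}
For every real $\gamma\ge2$ there is a constant $C$ with the following property. For every large $\nu$, some graph $G$ satisfies $\pi_G(m)\le Cm^\gamma$ for all $m\geq1$, $\nu_1\le\nu$, and $\tau_1\ge(\nu/\log\nu)^\gamma/C$.
\end{theorem}
\begin{proof}
Let $D=G(n,p)$, with $n=\lfloor(\nu/(3\gamma\log\nu))^\gamma\rfloor$ and $p=n^{-1/\gamma}$. With high probability $\alpha(D)\le3p^{-1}\log n\le\nu$. Put $j=\lfloor\gamma\rfloor+1$, $\delta=j-\gamma$ and $c=4\gamma/\delta\geq8$.

We claim that, with high probability, for all $m\geq1$ and all $m$-sets $Z\subseteq V(D)$, at most $cm^\gamma$ vertices outside $Z$ have $j$ or more neighbors in $Z$. This is clear if $m>1/p$, since then $n<m^\gamma$. Otherwise the number of these vertices is binomial, with mean at most $n(mp)^j=m^\gamma(mp)^\delta$. It exceeds $cm^\gamma$ with probability at most $(\mathrm e(mp)^\delta/c)^{cm^\gamma}$. If $m\le p^{-1/2}$, this is at most $p^{\delta cm/2}=n^{-2m}$. If $m>p^{-1/2}$, it is at most $\exp(-m^2)\le n^{-2m}$. A union bound proves the claim.

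Fix such a graph $D$, and let $G=\widehat D$. Consider a set $Z$ of at most $m$ vertices in the subgraph induced by $X\cup K$. The balls which are not of type (d) have $O(m^2)$ traces on $Z$. The trace of a ball of type (d) is determined by its intersection with $Z\cap X$. Either the center of this ball is in $Z$, or it is one of the at most $cm^\gamma$ other vertices with $j$ or more neighbors in $Z\cap X$, or this intersection has size at most $\lfloor\gamma\rfloor$. So there are $O(m^\gamma)$ traces, and Observation~\ref{obs:split} concludes the proof.
\end{proof}

\subsection{Balls of different radii}

\begin{theorem}\label{thm:radii}
For every $n\geq2$, some graph of distance VC-dimension at most $16$ contains $n$ pairwise intersecting balls such that no vertex is in three of them.
\end{theorem}
\begin{proof}
Take a clique $K$ with a vertex $e_{ij}=e_{ji}$ for each pair $\{i,j\}\subseteq\{1,\dots,n\}$, and new vertices $x_1,\dots,x_n$. For all $i\ne j$, add a path of length $2^i$ from $x_i$ to $e_{ij}$, with new internal vertices. The ball $B(x_i,2^i)$ is the union of the paths starting at $x_i$. So these $n$ balls have the required intersections.

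Let $G'$ be an induced subgraph and $K'=K\cap V(G')$. In this proof, distances are taken in $G'$. Let $h(u)$ be the distance from $u$ to $K'$. When it is finite, let $L(u)$ be the set of vertices of $K'$ at distance $h(u)$ from $u$.

\begin{claim}\label{cl:scale}
If $|L(u)|\ge2$, then for some $i$ we have $2^i\le h(u)<2^{i+1}$ and $L(u)=L(x_i)\subseteq\{e_{ij}:j\ne i\}$.
\end{claim}
\begin{proof}
The vertex $u$ is not in $K$, so it lies on a path starting at some $x_i$. One of its shortest paths to $K'$ goes through $x_i$, so $2^i\le h(u)<2^{i+1}$. A shortest path to $K'$ avoiding $x_i$ would have length less than $2^i$. Hence they all go through $x_i$.
\end{proof}

A shortest $uv$-walk meeting $K'$ has length $h(u)+h(v)$ if $L(u)\cap L(v)\neq\varnothing$, and $h(u)+h(v)+1$ otherwise. So every ball of $G'$ is the union of two sets. The first is empty or is a ball of the forest $G'-K'$. The second is empty or has the form
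\[
W(v,t)=\{u:h(u)<t\}\cup\{u:h(u)=t\text{ and }L(u)\cap L(v)\ne\varnothing\}.
\]
The sets of the first kind have VC-dimension at most $2$, since the balls of a forest do not $2$-shatter three vertices~\cite[Section~3.1]{BT}.

Assume that the sets of the second kind shatter a set $Z$ of size $4$. If $h(u)<h(u')$, then every $W(v,t)$ containing $u'$ contains $u$, so $h$ is constant on $Z$. Every nonempty proper subset of $Z$ thus has the form $\{u\in Z:L(u)\cap L(v)\neq\varnothing\}$. In particular the sets $L(u)$, for $u\in Z$, are distinct. As $h$ is constant on $Z$, Claim~\ref{cl:scale} shows that three of them, say $L(u_1),L(u_2),L(u_3)$, are singletons. The subsets $\{u_1,u_2\}$ and $\{u_1,u_2,u_3\}$ now yield two distinct sets $L(v)$ and $L(v')$ with two common elements. This contradicts Claim~\ref{cl:scale}. So the sets of the second kind have VC-dimension at most $3$.

By Theorem~\ref{thm:sauer}, the balls of $G'$ have at most $154\cdot834<2^{17}$ traces on any set of $17$ vertices.
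\end{proof}

\section{Erd\H{o}s-P\'osa property with a polynomial gap}\label{sec:upper}

Throughout this section, $G$ is a graph, $\ell\geq0$ and $d\ge2$ are integers, and $X$ is a nonempty set of vertices of $G$. We prove two theorems. The bounds announced in the introduction are the case $X=V(G)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, if $G$ has distance VC-dimension at most $d$, then
\[
\tau(X)\ \le\ Cd^2\,2^{12d}\,\pi_G(\nu(X))\ \le\ Cd^2\,2^{12d}\binom{\nu(X)+d}{d}.
\]
\end{theorem}

Since $\binom{\nu+d}d\le(\mathrm e(1+\nu/d))^d$, this and Theorem~\ref{thm:lower}(3) give $f(\nu,d)=(2+\nu/d)^{\Theta(d)}$ for $d\geq5$. If $\pi_G(m)\le cm^\gamma$ for all $m\geq1$, then the distance VC-dimension is bounded in terms of $c$ and $\gamma$. So $\tau(X)=O(\nu(X)^\gamma)$, which matches Theorem~\ref{thm:lowershatter} up to a polylogarithmic factor.

\begin{theorem}\label{thm:refined}
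There are constants $c_d$ depending only on $d$, and an absolute constant $C$, such that the following hold.
\begin{enumerate}[(1)]
\item If $G$ has distance VC-dimension at most $d$ and $d\ge12$, then $\tau(X)\le c_d\,\nu(X)^{d-1/2}$.
\item If $G$ has distance $2$VC-dimension at most $d$, then $\tau(X)\le c_d\,\nu(X)^{2-1/d}$.
\item If $G$ has distance VC-dimension at most $d$ and $\nu(X)=1$, then $\tau(X)\le Cd^3\,2^d$.
\end{enumerate}
\end{theorem}

\subsection{Private graphs}

For distinct vertices $x,y$ with $\dist(x,y)\le2\ell$, fix a shortest path $P_{xy}=P_{yx}$ between them. Its \emph{middle} is
\[
M_{xy}=\{v\in V(P_{xy}):\ |\dist(x,v)-\dist(y,v)|\le2\},
\]
which has at most three vertices. Let $Q_{xy}$ be the set of vertices of $P_{xy}$ strictly closer to $x$ than to $y$, and let $q_{xy}$ be the one farthest from $x$. Then
\begin{equation}\label{eq:q}
q_{xy}\in M_{xy}\qquad\text{and}\qquad\dist(x,q_{xy})\le\ell-1 .
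\end{equation}
If $P_{xy}$ has even length, it has one vertex outside $Q_{xy}\cup Q_{yx}$. This is the \emph{midvertex} of $xy$, and it belongs to $M_{xy}$.

Let $F$ be a graph without isolated vertices such that $V(F)\subseteq V(G)$. Its edges need not be edges of $G$. We say that $F$ is \emph{private} if, for every edge $xy$ of $F$, we have $\dist(x,y)\le2\ell$ and every vertex of $V(F)\setminus\{x,y\}$ is at distance more than $\ell$ from $M_{xy}$. A subgraph of a private graph is private, provided that it has no isolated vertex. Let $G_F$ be the subgraph of $G$ \emph{induced} by the vertices of the paths $P_{xy}$, for $xy\in E(F)$.

\begin{lemma}\label{lem:key}
Let $F$ be a private bipartite graph with parts $A$ and $B$. Two vertices $a\in A$ and $b\in B$ are at distance at most $2\ell$ in $G_F$ if and only if $ab\in E(F)$.
\end{lemma}
\begin{proof}
The \emph{cell} $C_x$ of $x\in V(F)$ is the union of the sets $Q_{xy}$ over all the neighbors $y$ of $x$ in $F$. Every vertex of $G_F$ is in a cell or is the midvertex of an edge of $F$. Recall that $\dist$ refers to $G$.

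\begin{claim}\label{cl:cell}
Let $x,y$ be distinct vertices of $F$ and $u\in C_x$. Then $\dist(y,u)\ge\dist(x,u)+1$. If equality holds, then $xy\in E(F)$ and $u\in M_{xy}$.
\end{claim}
\begin{proof}
Let $xz$ be an edge of $F$ with $u\in Q_{xz}$. If $y=z$, the claim follows from the definitions. Otherwise, as $F$ is private, \eqref{eq:q} gives
\[
\dist(y,u)\ge\dist(y,q_{xz})-\dist(u,q_{xz})\ge(\ell+1)-(\ell-1-\dist(x,u))=\dist(x,u)+2.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:mid}
If a vertex of $C_x$ is adjacent to the midvertex of an edge $e$ of $F$, then $x$ is an end of $e$.
\end{claim}
\begin{proof}
By~\eqref{eq:q}, this midvertex is at distance at most $\ell$ from $x$, and $F$ is private.
\end{proof}

If $ab\in E(F)$, then $G_F$ contains $P_{ab}$. Assume now that $ab\notin E(F)$ and that $G_F$ contains a path $R$ of length at most $2\ell$ from $a$ to $b$. Let $N$ consist of $a$ and its neighbors in $F$. Say that an edge of $F$ \emph{leaves} $N$ if it has exactly one end in $N$. Since $F$ is bipartite, such an edge is incident with neither $a$ nor $b$, so its middle is at distance more than $\ell$ from both. But every vertex of $R$ is at distance at most $\ell$ from $a$ or from $b$. Hence
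\begin{equation}\label{eq:avoid}
R\text{ avoids the middle of every edge leaving }N.
\end{equation}

Let $U$ be the union of the cells $C_x$ for $x\in N$ and of the midvertices of the edges of $F$ incident with $a$. We have $a\in U$. We have $b\notin U$, by Claim~\ref{cl:cell} and because $F$ is private. So, from $a$ to $b$, the path $R$ has consecutive vertices $u\in U$ and $v\notin U$. There are four cases.
\begin{itemize}
\item $u\in C_x$ and $v\in C_y$, with $x\in N$ and $y\notin N$. As $u$ and $v$ are adjacent,
\[
\big(\dist(y,u)-\dist(x,u)\big)+\big(\dist(x,v)-\dist(y,v)\big)\le2 .
\]
By Claim~\ref{cl:cell}, both terms equal $1$, so $xy\in E(F)$ and $u\in M_{xy}$. This contradicts~\eqref{eq:avoid}.
\item $u\in C_x$ with $x\in N$, and $v$ is the midvertex of an edge $e$ not incident with $a$. By Claim~\ref{cl:mid}, $x$ is an end of $e$. So $x\in B$, and the other end of $e$ is in $A\setminus\{a\}$. Thus $e$ leaves $N$, which contradicts~\eqref{eq:avoid}.
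\item $u$ is the midvertex of an edge $ab'$, and $v\in C_y$ with $y\notin N$. This contradicts Claim~\ref{cl:mid}.
\item $u$ is the midvertex of an edge $ab'$, and $v$ is the midvertex of an edge not incident with $a$. Since $b'\ne b$ and $F$ is private, both $\dist(u,b)$ and $\dist(a,v)$ are at least $\ell+1$. So $R$ has length at least $\dist(a,v)+\dist(u,b)-1\ge2\ell+1$, a contradiction.\qedhere
\end{itemize}
\end{proof}

Let $F_d$ be the following bipartite graph. One part is a set $A$ of size $d+1$. The other part has, for each nonempty proper subset $S$ of $A$, a vertex $b_S$ with neighborhood $S$. Note that $F_d$ is a subgraph of $K_{d+1,2^{d+1}}$. Let $K'_{d+1}$ be obtained from $K_{d+1}$ by subdividing every edge once.

\begin{corollary}\label{cor:private}
If $G$ has distance VC-dimension at most $d$, then it has no private copy of $F_d$. If $G$ has distance $2$VC-dimension at most $d$, then it has no private copy of $K'_{d+1}$.
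\end{corollary}
\begin{proof}
Let $F$ be a private copy of $F_d$. By Lemma~\ref{lem:key}, the ball of center $b_S$ and radius $2\ell$ in $G_F$ has trace $S$ on $A$. A ball of radius $0$ gives the empty trace. A large ball gives $A$, since $G_F$ is connected. So $A$ is shattered in $G_F$. In the same way, the branch vertices of a private copy $F$ of $K'_{d+1}$ are $2$-shattered in $G_F$.
\end{proof}

\subsection{Traces on a maximum packing}

Assume that $G$ has distance VC-dimension at most $d$. Let $Z\subseteq X$ be the set of centers of a maximum packing, so that $|Z|=\nu(X)$. For $S\subseteq Z$, let
\[
X_S=\{x\in X:\ B(x,2\ell)\cap Z=S\}.
\]
These sets partition $X$, and at most $\pi_G(\nu(X))$ of them are nonempty. We show that each has bounded fractional transversality.

\begin{lemma}\label{lem:class}
Let $N=2^{4d+2}$. If $X_S$ is nonempty, then $\tau^*(X_S)\le6N^3$.
\end{lemma}
\begin{proof}
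Assume the contrary. If $|S|>2d$, let $S'$ be a subset of $S$ of size $2d+1$. Otherwise let $S'=\varnothing$. Draw $y_1,\dots,y_N$ independently from the measure on $X_S$ given by Observation~\ref{obs:measure}, and put $R_k=S'\cup\{y_i:i\ne k\}$.

Say that $k$ is \emph{spoiled} if $y_k$ is at distance at most $\ell$ from $R_k$, or from $M_{xx'}$ for some distinct $x,x'\in R_k$ with $\dist(x,x')\le2\ell$. Given the other samples, this means that $y_k$ falls in one of at most $2N+3\binom{2N}2\le6N^2$ fixed balls of radius $\ell$. So the probability that some index is spoiled is at most $6N^3/\tau^*(X_S)<1$. We thus obtain a set $Y\subseteq X_S\setminus S'$ of $N$ vertices such that
\begin{equation}\label{eq:generic}
\text{no }y\in Y\text{ is at distance at most }\ell\text{ from a middle }M_{xx'}\text{ with }x,x'\in(Y\cup S')\setminus\{y\}.
\end{equation}
We will find a private copy of $K_{d+1,2^{d+1}}$, which contradicts Corollary~\ref{cor:private}.

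First assume that $|S|\le2d$. Let $H$ be the graph on $Y$ in which two vertices are adjacent if they are at distance at most $2\ell$ in $G$. If $I$ is independent in $H$, then the balls centered in $(Z\setminus S)\cup I$ are pairwise disjoint. By maximality of $Z$, we get $\alpha(H)\le|S|\le2d$.

Starting from $Y$, repeat the following step $3d+1$ times: remove a vertex of the current set, and keep either its neighbors or its non-neighbors in this set, whichever are more numerous. A set of size at least $2^k$ leaves a set of size at least $2^{k-1}$. So the final set contains a set $B$ of size $2^{d+1}$. The removed vertices whose non-neighbors were kept are independent, so there are at most $2d$ of them. Hence some set $A$ of $d+1$ removed vertices is complete to $B$ in $H$. By~\eqref{eq:generic}, the complete bipartite graph between $A$ and $B$ is private.

Now assume that $|S'|=2d+1$. Every vertex of $Y$ is at distance at most $2\ell$ from every vertex of $S'$. Since $N=2^{2d+1}\cdot2^{2d+1}$, there is a set $B\subseteq Y$ of $2^{d+1}$ vertices $b$ which all have the same set $\{z\in S':\dist(z,b)=2\ell\}$. So there is a set $A\subseteq S'$ of size $d+1$ such that the distances between $A$ and $B$ are all equal to $2\ell$, or are all less than $2\ell$.

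We check that the complete bipartite graph between $A$ and $B$ is private. By~\eqref{eq:generic}, it suffices to show that $\dist(a',v)>\ell$ whenever $a,a'\in A$ are distinct, $b\in B$ and $v\in M_{ab}$. If $\dist(a,v)\le\ell$, this holds because $B(a,\ell)$ and $B(a',\ell)$ are disjoint. Otherwise the inequality $2\dist(a,v)\le\dist(a,b)+2$ forces $\dist(a,b)=2\ell$ and $\dist(b,v)=\ell-1$. Then $\dist(a',b)=2\ell$ too, and $\dist(a',v)\ge\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:class} and Theorem~\ref{thm:net}, every nonempty $X_S$ satisfies $\tau(X_S)=O(d^22^{12d})$. Summing over $S$ gives the first inequality. The second one is Theorem~\ref{thm:sauer}.
\end{proof}

\subsection{From Tur\'an numbers to gap functions}

In this subsection, $F$ is a graph without isolated vertices, and $G$ has no private copy of $F$.

\begin{lemma}\label{lem:sample}
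Consider a probability measure on $V(G)$ in which every ball of radius $\ell$ has measure at most $\varepsilon$. Let $p$ be the probability that two independent samples are at distance at most $2\ell$. For every $n\le1/(3\varepsilon)$, we have
\[
\ex(n,F)\ge(p-\varepsilon)(1-3n\varepsilon)\binom n2 .
\]
\end{lemma}
\begin{proof}
Draw $x_1,\dots,x_n$ independently. Join $i$ and $j$ if $0<\dist(x_i,x_j)\le2\ell$ and no $x_k$ with $k\ne i,j$ is at distance at most $\ell$ from $M_{x_ix_j}$. The first condition has probability at least $p-\varepsilon$. Given $x_i$ and $x_j$, the second one fails with probability at most $3n\varepsilon$.

If $i$ is not isolated, then~\eqref{eq:q} shows that no other sample equals $x_i$. So a copy of $F$ in this random graph would give a private copy of $F$ in $G$. We conclude by taking the expected number of edges.
\end{proof}

The next result will save us the logarithmic factor of the $\varepsilon$-net theorem.

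\begin{theorem}[Alon, Krivelevich, Sudakov~\cite{AKS}]\label{thm:aks}
If a graph has maximum degree at most $\Delta$ and each neighborhood spans at most $\Delta^2/g$ edges, where $2\le g\le\Delta^2$, then its chromatic number is $O(\Delta/\log g)$.
\end{theorem}

\begin{lemma}\label{lem:transfer}
Assume that $\ex(n,F)=O(n^{2-1/\theta})$ for some $\theta>1$, and that $G$ has distance VC-dimension at most $d$. Then $\tau(X)=O(\nu(X)^\theta)$, where the constant depends only on $F$, $\theta$ and $d$.
\end{lemma}
\begin{proof}
In the setting of Lemma~\ref{lem:sample}, we have $p\le c\,\varepsilon^{1/\theta}$ for some constant $c=c(F,\theta)\geq1$. This is trivial if $\varepsilon>1/12$, and otherwise we take $n=\lfloor1/(6\varepsilon)\rfloor$. Hence, if a multiset of $r$ vertices has at most $k$ members in each ball of radius $\ell$, then at most $c\,r^{2-1/\theta}k^{1/\theta}$ of its ordered pairs are at distance at most $2\ell$.

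Let $T=\tau^*(X)$. By Theorem~\ref{thm:net}, we may assume that $T$ is large. Observation~\ref{obs:measure} gives a multiset of $N$ vertices of $X$ with at most $k=N/T$ members in each ball of radius $\ell$. Join two members if they are at distance at most $2\ell$. The resulting graph $H$ has $\alpha(H)\le\nu(X)$, and its average degree is at most $cNT^{-1/\theta}$.

So at least $N/2$ vertices of $H$ have degree at most $\Delta=2cNT^{-1/\theta}$. In the subgraph which they induce, each neighborhood spans at most $c\Delta^{2-1/\theta}k^{1/\theta}=\Delta^2/g$ edges, where
\[
g=(\Delta/k)^{1/\theta}/c\ \ge\ T^{(\theta-1)/\theta^2}/c .
\]
As $T$ is large, we have $2\le g\le\Delta^2$. Theorem~\ref{thm:aks} gives $\nu(X)=\Omega(N\Delta^{-1}\log g)=\Omega(T^{1/\theta}\log T)$. Thus $T\log T=O(\nu(X)^\theta)$, and Theorem~\ref{thm:net} completes the proof.
\end{proof}

\subsection{The Tur\'an number of $F_d$}

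It remains to bound $\ex(n,F_d)$. Like Erd\H{o}s and Simonovits for the cube~\cite{ES}, we look for a hexagon attached to a complete bipartite graph. To take care of the small subsets of $A$, we add dependent random choice~\cite{FS} and a count of sets with few common neighbors, in the manner of~\cite{CL,Janzer,JP}.

\begin{lemma}\label{lem:turan}
For every fixed $d\ge12$, we have $\ex(n,F_d)=O(n^{2-1/(d-1/2)})$.
\end{lemma}
\begin{proof}
Let $L$ be large in terms of $d$. Let $n$ be large in terms of $d$ and $L$, and define $p$ by $np^{d-1/2}=L$. By passing to a subgraph of large minimum degree, it suffices to prove that every $n$-vertex graph $H$ of minimum degree at least $pn$ contains $F_d$. Assume that $H$ does not. Implied constants below depend on $d$ only, and not on $L$. Put
\[
t=d-2\ge10,\qquad\kappa=|V(F_d)|,\qquad m=\lfloor np^t/4\rfloor=\lfloor Lp^{-3/2}/4\rfloor .
\]

A set of vertices is \emph{poor} if it has fewer than $\kappa$ common neighbors. By choosing the vertices $b_S$ greedily, we see that:
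\begin{enumerate}[(i)]
\item every $(d+1)$-set has a poor $d$-subset;
\item if a $(d+1)$-set $A$ has no poor $(d-1)$-subset, then its $d$-subsets cannot be assigned pairwise distinct common neighbors outside $A$.
\end{enumerate}
We will contradict (ii).

\begin{claim}\label{cl:drc}
There are a $t$-set $T$ and an $m$-set $U$ of common neighbors of $T$ such that $U$ has $O(L^{-t}p^{t/2}m^{d-1})$ poor $(d-1)$-subsets.
\end{claim}
\begin{proof}
Choose a $t$-set $T$ uniformly at random. Let $W$ be its common neighborhood, and $P$ be the number of poor $(d-1)$-subsets of $W$. For $w=np^t/2$ and some constant $c=c(d)$, we have
\[
\mathbb E|W|\ge w\qquad\text{and}\qquad\mathbb EP\le\binom n{d-1}\binom\kappa t\Big/\binom nt\le cn .
\]
By convexity, some choice of $T$ satisfies $|W|^{d-1}-w^{d-1}P/(2cn)\ge w^{d-1}/2$. Then $|W|\ge w/2\ge m$, and the proportion of poor sets among the $(d-1)$-subsets of $W$ is
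\[
O(n/w^{t+1})=O\big((np^{t+1})^{-t}\big)=O(L^{-t}p^{t/2}).
\]
By averaging, some $m$-subset $U$ of $W$ has no larger proportion.
\end{proof}

A $t$-subset of $U$ is \emph{bad} if it lies in a $(d+1)$-subset of $U$ which contains a poor $(d-1)$-set. Since $d+1=t+3$ and $t\ge10$, the number of bad sets is
\[
O(L^{-t}p^{t/2}m^{t+3})=O(L^{3-t}p^{(t-9)/2}m^t)=O(p^{1/2}m^t).
\]
Hence only $O(p^{1/2}m^d)$ of the $d$-subsets of $U$ contain a bad set.

List the vertices outside $U\cup T$ as $y_1,y_2,\dots$, in non-increasing order of their numbers $s_1,s_2,\dots$ of neighbors in $U$. We have $\sum_i s_i\ge m(pn-m-t)\ge mpn/2$. As $\sum_{i\le n}i^{-1/2}<2\sqrt n$, some index $k$ satisfies $s_k\ge(pm/4)\sqrt{n/k}$. Put $s=s_k$ and $q=s/m$. Then $q\ge p/4$ and $kq^2\ge np^2/16$, so
\begin{equation}\label{eq:kq}
kq^d=\Omega(np^d)=\Omega(Lp^{1/2}),\qquad kq^t=\Omega(np^t)=\Omega(m),\qquad s\geq pm/4=\Omega(L^{2/3}m^{1/3}).
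\end{equation}
For each $i\le k$, choose a set $U_i$ of $s$ neighbors of $y_i$ in $U$.

\begin{claim}\label{cl:link}
Some $t$-subset $A_0$ of $U$ is not bad and lies in $\Omega(m)$ of the sets $U_i$.
\end{claim}
\begin{proof}
A $d$-set is \emph{covered} if it lies in some $U_i$. By (i), a proportion at least $1/(d+1)$ of the $d$-subsets of each $U_i$ are poor. A poor set lies in fewer than $\kappa$ of the sets $U_i$. So the number of covered sets is at least
\[
\frac{k}{(d+1)\kappa}\binom sd=\Omega(kq^dm^d)=\Omega(Lp^{1/2}m^d).
\]
As $L$ is large, at least half of them contain no bad set. By averaging, some $t$-set $A_0$ which is not bad lies in $\Omega(kq^dm^2)$ covered sets. Each $U_i$ containing $A_0$ accounts for at most $s^2=q^2m^2$ of these. So $A_0$ lies in $\Omega(kq^t)=\Omega(m)$ of the sets $U_i$.
\end{proof}

Take $\Omega(m)$, but at most $m$, of the vertices $y_i$ with $A_0\subseteq U_i$. The bipartite subgraph of $H$ between them and $U\setminus A_0$ has at most $2m$ vertices. By~\eqref{eq:kq}, it has $\Omega(m(s-t))=\Omega(L^{2/3}m^{4/3})$ edges. Since $\ex(2m,C_6)=O(m^{4/3})$ by~\cite{BS} and $L$ is large, it contains a hexagon $x_1z_3x_2z_1x_3z_2$ with $x_1,x_2,x_3\in U\setminus A_0$.

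Let $A=A_0\cup\{x_1,x_2,x_3\}$. As $A_0$ is not bad, $A$ has no poor $(d-1)$-subset. The vertex $z_j$ is a common neighbor of $A\setminus\{x_j\}$ for $j=1,2,3$. The $t$ other $d$-subsets of $A$ can be assigned the $t$ vertices of $T$. These $d+1$ vertices are distinct and lie outside $A$, which contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Part (1) follows from Corollary~\ref{cor:private} and Lemmas~\ref{lem:transfer} and~\ref{lem:turan}.

For (2), Janzer~\cite{Janzer} proved that $\ex(n,K'_r)=O(n^{3/2-1/(4r-6)})$ for all $r\ge3$. For $r=d+1$, this exponent is $2-1/\theta$ with $\theta=2-1/d$. The distance VC-dimension is at most the distance $2$VC-dimension, so Corollary~\ref{cor:private} and Lemma~\ref{lem:transfer} apply.

For (3), let $n=2^{d+3}$ and assume that $\tau^*(X)\ge8(d+1)n$. Apply Lemma~\ref{lem:sample} to the measure of Observation~\ref{obs:measure}, with $F=F_d$, $p=1$ and $\varepsilon=1/(8(d+1)n)$. We get an $F_d$-free graph on $n$ vertices with edge density at least $1-4n\varepsilon=1-1/(2d+2)$. Its $d+1$ vertices of largest degree have fewer than $n/2$ non-neighbors in total. So they have at least $n/2-d-1\ge2^{d+1}$ common neighbors, which gives a copy of $F_d$, a contradiction. Thus $\tau^*(X)=O(d2^d)$, and we conclude with Theorem~\ref{thm:net}.
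\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} can be applied to each radius separately. So a family of balls with $s$ different radii and packing number $\nu$ has transversality at most $s\,2^{O(d)}\binom{\nu+d}d$. For $d\geq16$, Theorem~\ref{thm:radii} shows that a linear dependence on $s$ is necessary, already for $\nu=1$.

For fixed $d\ge12$, our bounds confine the exponent of $f(\nu,d)$ to an interval of length $3/2+3/d$.

\begin{problem}
Determine $\limsup_{\nu\to\infty}\log f(\nu,d)/\log\nu$.
\end{problem}

Progress in either direction would have consequences which do not involve balls. By Lemma~\ref{lem:transfer}, a lower bound with exponent $\theta$ implies that $\ex(n,F_d)$ is not $O(n^{2-1/\theta'})$ for any $1<\theta'<\theta$. By Observation~\ref{obs:split}, an upper bound on $f(\nu,d)$ bounds the order of every graph $D$ which has $\alpha(D)\le\nu$ and none of the bipartite subgraphs of Lemma~\ref{lem:split}(1). This is an off-diagonal Ramsey problem.

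Finally, the condition $d\ge12$ in Lemma~\ref{lem:turan} is only used to make the crude count of bad sets work. It would be interesting to know whether the exponent $d-1/2$ is valid for all $d\geq3$.

\end{document}
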